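\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}

\title{A short proof of the scaling limit for critical\\ Galton--Watson processes with overlapping generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sagitov proved that the population counts of a critical Galton--Watson process with overlapping generations, started from many individuals, converge jointly to fractional integrals of Feller's branching diffusion. His proof analyses a nonlinear renewal equation. We give an elementary proof of about two pages. A counting identity and a variance bound show that the number of births at a given time is close to a fixed multiple of one martingale, the size of the coming generation. A telescoping sum identifies the limit of this martingale, and every count is approximated by a Riemann sum of it. The proof also weakens the moment assumption on the scores.
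\end{abstract}

\section{Introduction}

\subsection*{The model and the theorem}

A population starts with $n$ founders born at time $0$. The \emph{life} of an individual specifies its number $N$ of children, the integer ages $1\le\tau_1\le\dots\le\tau_N$ at which it bears them, and finitely many \emph{scores}. A score is a nonnegative random sequence $(\chi(r))_{r\ge0}$, for example the indicator of being alive at age $r$. The components of one life may depend on each other arbitrarily. Different individuals have independent, identically distributed lives. We assume
\begin{equation}\label{crit}
\E N=1,\qquad \Var N=2b<\infty,\qquad a:=\E(\tau_1+\dots+\tau_N)<\infty .
\end{equation}
Then $A(k):=\E\,\#\{j:\tau_j=k\}$, $k\ge1$, is a probability distribution with mean $a\ge1$. It is \emph{aperiodic} if its support has greatest common divisor $1$.

Let $\sigma_x$ be the birth time of individual $x$; a subscript $x$ on any other variable refers to the life of $x$. Let $Z_t$ be the number of individuals born at time $t$. For a score $\chi$, put
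\[
X(t)=\sum_{x:\,\sigma_x\le t}\chi_x(t-\sigma_x),\qquad m(r)=\E\chi(r),\qquad M(s)=\sum_{0\le r\le s}m(r).
\]
The process $X$ is the \emph{population count} of $\chi$. We call $\chi$ \emph{admissible with index} $\gamma\ge0$ if $M$ is finite, not identically zero, and, as $t\to\infty$,
\begin{align}
&M(vt)/M(t)\to v^\gamma &&\text{for all }v>0,\tag{R}\label{R}\\
&\sum_{r=0}^t\E\bigl[\chi(r);\ \chi(r)>\varepsilon tM(t)\bigr]=o(M(t))&&\text{for all }\varepsilon>0.\tag{T}\label{T}
\end{align}
Since $M$ is monotone, \eqref{R} gives $M(s_n)/M(n)\to v^\gamma$ whenever $s_n/n\to v>0$.

Let $\xi$ be Feller's branching diffusion. This is the nonnegative Markov process with continuous paths, $\xi(0)=1$, and
\begin{equation}\label{feller}
\E\bigl(e^{-\lambda\xi(v)}\mid\xi(u)\bigr)=\exp\Bigl\{-\frac{\lambda\,\xi(u)}{1+b\lambda(v-u)}\Bigr\},\qquad 0\le u\le v,\quad\lambda\ge0 .
\end{equation}
Let $\mu_\gamma$ be the measure on $[0,\infty)$ with $\mu_\gamma([0,v])=v^\gamma$ for $v>0$, and put
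\[
\xi_\gamma(u)=\int_{[0,u]}\xi(u-v)\,\mu_\gamma(dv).
\]
Thus $\mu_0$ is the unit mass at $0$, and $\xi_0=\xi$.

\begin{theorem}\label{main}
Assume \eqref{crit}, with $A$ aperiodic. Consider $q$ admissible scores, with indices $\gamma_i$, counts $X_i$ and cumulative means $M_i$. Let $t_i=t_i(n)$ be integers with $t_i/n\to u_i>0$. Then, as $n\to\infty$,
\[
\Bigl(\frac{X_i(t_i)}{nM_i(n)}\Bigr)_{1\le i\le q}\ \xrightarrow{\ d\ }\ \bigl(a^{\gamma_i-1}\xi_{\gamma_i}(u_i/a)\bigr)_{1\le i\le q}.
\]
\end{theorem}

A score may be listed several times. So with $t_i=\lfloor nu_i\rfloor$ this is the joint convergence of all finite-dimensional distributions of the rescaled counts.

\subsection*{Theorem \ref{main} contains Sagitov's theorem}

The main result of Sagitov \cite[Theorem 3]{S21} is this convergence for scores that satisfy \eqref{R}, written there as $M(t)=t^\gamma\mathcal L(t)$ with $\mathcal L$ slowly varying, together with
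\begin{equation}\label{old}
M(\infty)<\infty\qquad\text{or}\qquad \E\chi(t)^2=o(M(t)^2).
\end{equation}
His Theorems 1 and 2 are the cases of a single score.

Each alternative in \eqref{old} implies \eqref{T}. Under the first, the sum in \eqref{T} tends to $0$ by dominated convergence. Under the second, fix $\beta>0$ and choose $r_0$ with $\E\chi(r)^2\le\beta M(r)^2$ for $r>r_0$. The terms of \eqref{T} with $r\le r_0$ tend to $0$. Every other term is at most $\E\chi(r)^2/(\varepsilon tM(t))\le\beta M(t)/(\varepsilon t)$, so these terms add up to at most $\beta M(t)/\varepsilon$. As $\beta$ is arbitrary, \eqref{T} follows. The converse fails: take $\chi(r)=W$ for all $r$, where $\E W<\infty=\E W^2$.

Aperiodicity is implicit in \cite{S21}, where it is needed for the renewal limit in Section 2.2. It cannot simply be omitted: if all the $\tau_j$ are even, then the count $Z_t$ vanishes at odd times. For completeness, Section \ref{periodic} determines exactly when the conclusion holds for periodic $A$.

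\subsection*{Previous work, and what is new}

For ordinary Galton--Watson processes the diffusion limit goes back to Feller \cite{F51}; see also Lamperti \cite{L67}. Population counts were introduced by Jagers \cite{J74}. Earlier limit theorems for critical age-dependent models include \cite{G77,V86,S91,KS98}. Martingale methods give diffusion limits for processes with finitely many types \cite{JM86,IP12,BB26}, for integer autoregressions of finite order \cite{BIP11}, and for Hawkes processes and the branching processes they represent \cite{JR15,X21}. These models do not cover an arbitrary life law satisfying \eqref{crit}. The recent invariance principle \cite{HP26} for branching Markov processes assumes uniform exponential convergence of the mean semigroup, which \eqref{crit} does not provide.

To our knowledge, the proof in \cite{S21} is the only previous proof of Sagitov's theorem. It extends scores to negative ages and derives a nonlinear renewal equation for the log-Laplace transform of a count. It then estimates the nonlinear operator and proves a stability theorem for the equation (Section 3 there). It characterises the limit laws by Riccati integral equations (Section 4). Finally, it verifies the hypotheses of the stability theorem in turn for summable scores, for nonsummable scores, and for mixtures (Sections 5.2--5.4).

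What is new here is a proof that needs none of these steps, and the weaker condition \eqref{T}. Overlapping generations are dealt with by one linear estimate, Lemma \ref{births}. Only one process has to be identified in the limit, and it does not involve the scores. All scores are reduced to this process in $L^1$ by the same argument, so joint convergence takes no extra work. Like Sagitov, we do not assume the Galton--Watson case. We also use no tightness argument or functional limit theorem.

Several ingredients are borrowed. The process $Y$ below is Nerman's martingale \cite{N81} with Malthusian parameter zero. Comparing a critical population with one martingale is standard when there are finitely many types \cite{JM86,IP12}. Expansions in centred terms weighted by a renewal function are used in \cite{BIP11,JR15}, and for supercritical general branching processes in \cite{J18,IKM24}.

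\subsection*{Tools}

Define the renewal sequence by $U(t)=0$ for $t<0$, $U(0)=1$, and
\begin{equation}\label{renewal}
U(t)=\sum_{k\ge1}A(k)U(t-k),\qquad t\ge1 .
\end{equation}
We use three textbook facts.
\begin{enumerate}
\item[(i)] If $A$ is aperiodic, then $U(t)\to1/a$ as $t\to\infty$ \cite[Chapter XIII]{F68}.
\item[(ii)] Random vectors in $[0,\infty)^p$ converge in law to a given random vector if their Laplace transforms converge pointwise to its Laplace transform \cite[Theorem 5.3]{K02}.
\item[(iii)] Suppose that $W_{n,K}\xrightarrow{d}W^K$ as $n\to\infty$ for each $K$, that $W^K\xrightarrow{d}W$ as $K\to\infty$, and that $\lim_K\limsup_n\E|W_n-W_{n,K}|=0$. Then $W_n\xrightarrow{d}W$ \cite[Theorem 3.2]{B99}.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

Let $\F_t$ be generated by the lives of the individuals born strictly before time $t$. Since all $\tau_j\ge1$, the number $Z_t$ is $\F_t$-measurable. Given $\F_t$, the $Z_t$ individuals born at time $t$ have independent lives with the original law. Hence $\E Z_t=\sum_{k=1}^tA(k)\,\E Z_{t-k}$ for $t\ge1$, and by induction
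\[
\E Z_t=nU(t),\qquad 0\le U(t)\le1 .
\]

Let $\phi(0),\dots,\phi(t)$ be real functions of a life, and let $S=\sum_{\sigma_x\le t}\phi_x(t-\sigma_x)$. Then
\begin{equation}\label{moments}
\E|S|\le n\sum_{r=0}^t\E|\phi(r)|,\qquad\text{and}\qquad
\E S^2\le n\sum_{r=0}^t\E\phi(r)^2\quad\text{if all }\E\phi(r)=0 .
\end{equation}
Indeed, given $\F_s$, the individuals born at time $s$ contribute a sum of $Z_s$ independent copies of $\phi(t-s)$, and $\E Z_s\le n$. In the centred case these contributions are martingale differences in $s$, with second moments $\E Z_s\cdot\E\phi(t-s)^2$.

\subsection*{Step 1. Births follow the coming generation}

The \emph{coming generation} $\C_t$ consists of the individuals born at or after time $t$ who are founders or whose mother was born before time $t$. Put $Y_t=\#\C_t$.

Consider the set of all founders and all children of individuals born before time $t$. It is the disjoint union of $\C_t$ and the set of individuals born before time $t$. So for every $f:\mathbb Z\to\mathbb R$,
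\begin{equation}\label{count}
\sum_{x\in\C_t}f(t-\sigma_x)=nf(t)+\sum_{\sigma_x<t}\Bigl[\,\sum_{j=1}^{N_x}f(t-\sigma_x-\tau_{x,j})-f(t-\sigma_x)\Bigr].
\end{equation}
The choice $f=1$ gives
\begin{equation}\label{Y}
Y_t=n+\sum_{\sigma_x<t}(N_x-1),\qquad \E Y_t=n,\qquad \E(Y_t-Y_s)^2\le2bn\,|t-s| .
\end{equation}
For $s<t$, the last bound is \eqref{moments} with $\phi(r)=(N-1)1_{\{1\le r\le t-s\}}$. A second choice of $f$ gives the key estimate.

\begin{lemma}\label{births}
There is a sequence $\delta_t\to0$, not depending on $n$, such that
\[
\E|Z_t-Y_t/a|\le(n+t)\,\delta_t\qquad\text{for all }n\ge1,\ t\ge0.
\]
\end{lemma}

\begin{proof}
Take $f=V:=U-1/a$ in \eqref{count}. For $x\in\C_t$ we have $V(t-\sigma_x)=1_{\{\sigma_x=t\}}-1/a$, and everyone born at time $t$ belongs to $\C_t$. Therefore
\[
Z_t-Y_t/a=nV(t)+\sum_{\sigma_x<t}D_x(t-\sigma_x),\qquad D(r):=\sum_{j=1}^NV(r-\tau_j)-V(r).
\]
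For $r\ge1$, equation \eqref{renewal} and $\sum_kA(k)=1$ give $\E D(r)=\sum_kA(k)V(r-k)-V(r)=0$. So by \eqref{moments},
\[
\E|Z_t-Y_t/a|\le n|V(t)|+\Bigl(n\sum_{r=1}^t\E D(r)^2\Bigr)^{1/2}.
\]
Now $|V|\le1$, and $V(r)\to0$ as $r\to\infty$ by (i). Hence $|D(r)|\le N+1$ and $D(r)\to0$ almost surely. Dominated convergence gives $\E D(r)^2\to0$. Since $\sqrt{nt}\le n+t$, we may take $\delta_0=1$ and $\delta_t=|V(t)|+\bigl(t^{-1}\sum_{r=1}^t\E D(r)^2\bigr)^{1/2}$ for $t\ge1$.
\end{proof}

\subsection*{Step 2. The limit of the coming generation}

\begin{lemma}\label{limit}
The finite-dimensional distributions of $y_n(u):=Y_{\lfloor nu\rfloor}/n$, $u\ge0$, converge to those of $\xi(u/a)$, $u\ge0$.
\end{lemma}

\begin{proof}
Fix $0\le u<v$ and $\lambda\ge0$. Put $c=b/a$ and $\lambda'=\lambda/(1+c\lambda(v-u))$. We first show that
\begin{equation}\label{transition}
\E\bigl(e^{-\lambda y_n(v)}\mid\F_{\lfloor nu\rfloor}\bigr)-e^{-\lambda'y_n(u)}\to0\quad\text{in }L^1 .
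\end{equation}
Let $k=\lfloor nu\rfloor$ and $l=\lfloor nv\rfloor$. For $k\le t\le l$, put
\[
\theta_t=\frac{\lambda}{n+c\lambda(l-t)},\qquad G_t=e^{-\theta_tY_t}.
\]
Then $0\le\theta_t\le\lambda/n$ and $\theta_{t+1}-\theta_t=c\,\theta_t\theta_{t+1}$. The variable $N-1$ is bounded below and has mean $0$ and variance $2b$, so
\[
\kappa(\theta):=\log\E e^{-\theta(N-1)}=b\theta^2+o(\theta^2),\qquad\theta\downarrow0 .
\]
Thus $\kappa(\theta_{t+1})=b\,\theta_t\theta_{t+1}+o(n^{-2})$, uniformly in $k\le t<l$.

Given $\F_t$, the increment $Y_{t+1}-Y_t$ is a sum of $Z_t$ independent copies of $N-1$. Hence
\begin{align*}
\log\E(G_{t+1}\mid\F_t)-\log G_t
&=\kappa(\theta_{t+1})Z_t-(\theta_{t+1}-\theta_t)Y_t\\
&=b\,\theta_t\theta_{t+1}(Z_t-Y_t/a)+o(n^{-2})Z_t .
\end{align*}
Both $G_t$ and $\E(G_{t+1}\mid\F_t)$ lie in $(0,1]$, where $|z-z'|\le|\log z-\log z'|$. By telescoping, Lemma \ref{births} and $\E Z_t\le n$,
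\[
\E\bigl|\E(G_l\mid\F_k)-G_k\bigr|
\le\sum_{t=k}^{l-1}\E\bigl|\E(G_{t+1}\mid\F_t)-G_t\bigr|
\le\frac{b\lambda^2(1+v)}{n}\sum_{0\le t\le nv}\delta_t+o(1)\longrightarrow0 .
\]
This proves \eqref{transition}, because $G_l=e^{-\lambda y_n(v)}$ and $\E|G_k-e^{-\lambda'y_n(u)}|\le|n\theta_k-\lambda'|\to0$.

Now consider $\E\exp\{-\sum_{i=0}^p\lambda_iy_n(v_i)\}$, where $0=v_0<\dots<v_p$ and $\lambda_i\ge0$. Condition on $\F_{\lfloor nv_{p-1}\rfloor}$ and apply \eqref{transition}. Up to an error $o(1)$, this deletes the last term and adds $\lambda_p/(1+c\lambda_p(v_p-v_{p-1}))$ to $\lambda_{p-1}$. By \eqref{feller} and the Markov property, the same operation is exact for $\xi(\cdot/a)$. Since $y_n(0)=\xi(0)=1$, induction on $p$ shows that the Laplace transforms converge. Apply (ii).
\end{proof}

\subsection*{Step 3. Every count is a weighted sum of $Y$}

\begin{lemma}\label{scores}
If $\chi$ is admissible and $t/n\to u>0$, then
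\[
\E\Bigl|X(t)-\frac1a\sum_{r=0}^tm(r)Y_{t-r}\Bigr|=o(nM(n)).
\]
\end{lemma}

\begin{proof}
We first replace the scores by their means. We have
\[
X(t)-\sum_{r=0}^tm(r)Z_{t-r}=\sum_{\sigma_x\le t}\bigl[\chi_x(t-\sigma_x)-m(t-\sigma_x)\bigr].
\]
Put $h=\varepsilon tM(t)$. Split $\chi(r)$ into $\chi(r)1_{\{\chi(r)\le h\}}$ and $\chi(r)1_{\{\chi(r)>h\}}$, and centre each part. The first part has variance at most $hm(r)$. Apply the second bound in \eqref{moments} to it, and the first bound to the other part. By \eqref{T},
\begin{align*}
\E\Bigl|X(t)-\sum_{r=0}^tm(r)Z_{t-r}\Bigr|
&\le\sqrt{nhM(t)}+2n\sum_{r=0}^t\E[\chi(r);\chi(r)>h]\\
&=nM(t)\bigl(\sqrt{\varepsilon u}+o(1)\bigr).
\end{align*}
As $\varepsilon$ is arbitrary and $M(t)/M(n)\to u^\gamma$, the left side is $o(nM(n))$.

By Lemma \ref{births}, replacing each $Z_{t-r}$ by $Y_{t-r}/a$ costs at most $(n+t)\sum_{r=0}^tm(r)\delta_{t-r}$ in $L^1$. It remains to note that, for any nonnegative sequence $\delta_s\to0$,
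\begin{equation}\label{smooth}
\sum_{r=0}^tm(r)\delta_{t-r}=o(M(t)).
\end{equation}
Indeed, fix $0<\alpha<1$. The terms with $r\le\alpha t$ contribute $o(M(t))$. By \eqref{R}, the others contribute at most $(1-\alpha^\gamma+o(1))M(t)\sup_s\delta_s$. Let $\alpha\uparrow1$.
\end{proof}

\subsection*{Step 4. Riemann sums}

Take one of the $q$ coordinates in Theorem \ref{main}, and drop its index. Fix $K\ge1$, and partition $[0,1]$ into $J_1=[0,\frac1K]$ and $J_k=(\frac{k-1}K,\frac kK]$, $2\le k\le K$. Put $v_k=u(1-k/K)$. By \eqref{R},
\[
\frac1{M(n)}\sum_{r:\ r/t\in J_k}m(r)\longrightarrow w_k:=\mu_\gamma(uJ_k),\qquad\text{and}\qquad\sum_{k=1}^Kw_k=u^\gamma .
\]
If $r/t\in J_k$, then $|t-r-\lfloor nv_k\rfloor|\le t/K+|t-nu|+1$. So \eqref{Y} gives, uniformly in such $r$,
\[
\E\bigl|Y_{t-r}/n-y_n(v_k)\bigr|\le\sqrt{2bu/K}+o(1).
\]
Combining these two displays with Lemma \ref{scores} and $\E y_n(v_k)=1$, we get
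\[
\limsup_{n\to\infty}\ \E\Bigl|\frac{X(t)}{nM(n)}-\frac1a\sum_{k=1}^Kw_k\,y_n(v_k)\Bigr|\le\frac{u^\gamma}a\sqrt{\frac{2bu}K}.
\]
For fixed $K$, the $q$ approximating sums are linear combinations of finitely many values of the same process $y_n$. By Lemma \ref{limit}, they converge jointly in law to the corresponding sums $a^{-1}\sum_kw_k\,\xi(v_k/a)$. Since $\xi$ is continuous, each of these converges almost surely, as $K\to\infty$, to
\[
\frac1a\int_{[0,u]}\xi\Bigl(\frac{u-v}a\Bigr)\mu_\gamma(dv)=a^{\gamma-1}\xi_\gamma(u/a).
\]
Theorem \ref{main} now follows from (iii).\qed

\section{Complement: periodic birth ages}\label{periodic}

This section is not used in the proof above. Let $d$ be the greatest common divisor of the support of $A$. For $0\le\rho<d$, let $M^{[\rho]}(t)$ be the sum of $m(r)$ over $0\le r\le t$ with $r\equiv\rho\pmod d$.

\begin{proposition}
Assume \eqref{crit}, and fix a finite family of admissible scores. The convergence in Theorem \ref{main} holds for all choices of scores from this family and of times if and only if each score satisfies
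\begin{equation}\label{equi}
M^{[\rho]}(t)/M(t)\to1/d\quad\text{as }t\to\infty,\qquad 0\le\rho<d .
\end{equation}
Condition \eqref{equi} is already necessary for the convergence at $t=n$.
\end{proposition}

\begin{proof}
Dividing all birth ages by $d$ gives an aperiodic process with parameters $b$ and $a/d$. The variable $X(ds+\rho)$ is the count of this process at time $s$ for the score $r\mapsto\chi(dr+\rho)$. The cumulative mean of this score is $M^{[\rho]}(ds+\rho)$.

Suppose \eqref{equi} holds. Then $M^{[\rho]}(ds+\rho)\sim d^{\gamma-1}M(s)$, so the new score inherits \eqref{R} and \eqref{T}. Apply Theorem \ref{main} jointly to all the new scores, at the times $s=\lfloor t/d\rfloor\sim nu/d$. The limit of $X(ds+\rho)/(nM(n))$ is
\[
d^{\gamma-1}(a/d)^{\gamma-1}\xi_\gamma(u/a)=a^{\gamma-1}\xi_\gamma(u/a).
\]
This is the same random variable for every $\rho$. So the convergence holds however the residue of $t$ varies with $n$.

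Conversely, $U$ vanishes outside $d\mathbb Z$, and $U(ds)\to d/a$ by (i). By \eqref{smooth}, along $n\equiv\rho\pmod d$,
\[
\frac{\E X(n)}{nM(n)}=\frac1{M(n)}\sum_{r=0}^nm(r)U(n-r)=\frac da\cdot\frac{M^{[\rho]}(n)}{M(n)}+o(1).
\]
The asserted limit $a^{\gamma-1}\xi_\gamma(1/a)$ has mean $1/a$. If the convergence holds at $t=n$, Fatou's lemma gives $\liminf M^{[\rho]}(n)/M(n)\ge1/d$ along $n\equiv\rho$. The same bound holds along all $n$, because $M^{[\rho]}$ is nondecreasing and $M(n-d)\sim M(n)$. The $d$ ratios add up to $1$, so \eqref{equi} follows.
\end{proof}

\end{document}
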